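\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dual}{^{\vee}}
\newcommand{\duBois}{\underline{\Omega}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\Ish}{Ish}

\begin{document}

\begin{abstract}
Kim and Venkatesh related the Ishida complexes of a rational polyhedral cone to the Lefschetz morphism of a projective toric variety by a long exact sequence. We give a short proof of their theorem. All the terms are dual to cohomology groups of a cross-section of the dual cone, and the Chern class is the cocycle that sends two vertices of this polytope to their difference.
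\end{abstract}

\title[The Lefschetz sequence for Ishida complexes]{A short proof of the Lefschetz sequence for Ishida complexes of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This article gives a new proof of the main theorem of Kim and Venkatesh \cite{KV} on the local cohomology of toric varieties. Their argument constructs an extension of coherent sheaves and computes its Grothendieck dual. We work instead with finite dimensional vector spaces attached to the faces of one polytope. All varieties are defined over $\CC$.

The \textit{local cohomological defect} of a subvariety $X$ of a smooth variety $Z$ is
$$ \lcdef(X) := \max\{q : \mathcal{H}^q_X(\cO_Z) \neq 0\} - \codim_Z X. $$
Musta\c{t}\u{a} and Popa \cite{MP} expressed it through the Du Bois complexes $\duBois_X^p$. For the affine toric variety of a cone $\sigma$, it is therefore determined by the cohomology of the \textit{Ishida complexes} $\Ish^l_\tau$ of the faces $\tau$ of $\sigma$ \cite[Proposition 1.3]{KV}. We recall these complexes in \S\ref{sec:Ishida}.

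\subsection{The Lefschetz sequence}
The following theorem computes their cohomology from a projective toric variety.

\begin{theo}[{\cite[Theorem 1.4]{KV}}] \label{theo:main}
Let $\sigma$ be a full-dimensional cone of dimension $n$, with affine toric variety $X$. Subdivide $\sigma$ along a rational ray $\rho$ in its interior, and let $E$ be the fiber over the torus fixed point of the resulting morphism $\pi \colon \widetilde{X} \to X$. For $0 \leq l \leq \dim E = n-1$, there is a long exact sequence
$$ \cdots \to \HH^{i-1}(E, \Ish_E^{l-1}) \xrightarrow{c_1\dual} \HH^{i}(E, \Ish_E^{l}) \to H^i(\Ish^l_\sigma) \to \HH^{i}(E, \Ish_E^{l-1}) \xrightarrow{c_1\dual} \cdots . $$
Here $c_1\dual \colon \HH^{i-1}(E, \Ish_E^{l-1}) \to \HH^{i}(E, \Ish_E^{l})$ is the dual of the map
$$ c_1 \colon H^{n-i-1}(E, \duBois_E^{n-l-1}) \to H^{n-i}(E, \duBois_E^{n-l}) $$
given by the Chern class of the $\QQ$-Cartier divisor class $(-E)|_E$.
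\end{theo}

The range of $l$ is implicit in \cite[Theorem 1.4]{KV} and explicit in \cite[Proposition 3.7]{KV}. It omits no nontrivial valid case (see Remark \ref{rema:range}).

Let $v$ be the primitive generator of $\rho$, and let $P$ be the slice of $\sigma\dual$ on which $v = 1$. Each face of $P$ has a linear span $L$ and a tangent space $T = L \cap v^\perp$. Contraction with $v$ gives an exact sequence
\begin{equation} \label{eq:Koszul}
0 \to \ext{p} T \to \ext{p} L \xrightarrow{\iota_v} \ext{p-1} T \to 0
\end{equation}
of coefficient systems on $P$. We compute their cohomology in two ways. Cellular cochains identify the middle term with the dual of $\Ish_\sigma^{n-p}$. \v{C}ech cochains identify the outer terms with torus-invariant forms on $E$, and the connecting map with $c_1$.

\subsection{Relation to earlier work}
The proof in \cite[\S2.6, \S3]{KV} describes the total space of a line bundle as a toric variety. It realizes the Atiyah class by a residue sequence on a smooth open set, extends this sequence over the singularities, and identifies its Grothendieck dual with a sequence of Ishida-type complexes involving lattice indices. A further comparison of extensions treats $\QQ$-divisors. None of these steps is needed below, because we never map $\Ish_E^l$ to $\Ish_\sigma^l$. Beyond textbook material, we quote only the two facts on which the statement itself rests: the description of the Du Bois complex in \S\ref{sec:DB}, and Ishida's duality \eqref{eq:duality}.

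The ingredients have precedents. The cellular form of \eqref{eq:Koszul} is essentially the transpose of the sequence in \cite[Corollary 3.6]{KV}, and the case $p=1$ is analogous to the tropical exponential sequence (see \cite{JRS}). The use of invariant forms goes back to Danilov \cite[\S4, \S12]{Dan}, and the resulting coefficient systems were studied by Brion \cite{Bri} and Altmann--van Straten \cite{AvS}. Our formula for the connecting map is a linear version of a \v{C}ech calculation of Popa and Shen \cite{PS}, who treat cones defined by ample line bundles using hyperresolutions. What we add is that the whole argument can be run on $P$, where neither the singularities of $E$ nor the denominators of the vertices cause any difficulty.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we fix notation and prove two lemmas about $P$. In \S\ref{sec:Lefschetz} we write the Lefschetz morphism on cochains and deduce Theorem \ref{theo:main}.

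\section{Preliminaries} \label{sec:prelim}

\subsection{The Du Bois complex} \label{sec:DB}
Let $Y$ be a proper toric variety. By \cite[V.4]{GNPP}, its Du Bois complex $\duBois_Y^\bullet$ is the de Rham complex of reflexive differentials with the stupid filtration. Thus the sections of $\duBois_Y^p$ are the rational $p$-forms that are regular in codimension one. By \cite{DB}, the analytification of $\duBois_Y^\bullet$ resolves $\CC_Y$, and there are isomorphisms
\begin{equation} \label{eq:Hodge}
H^q(Y, \duBois_Y^p) \simeq \gr^p H^{p+q}(Y, \CC)
\end{equation}
compatible with automorphisms of $Y$, where $\gr$ refers to the Hodge filtration. For a $\QQ$-Cartier class $D$, the map $c_1(D) \colon H^q(Y, \duBois_Y^p) \to H^{q+1}(Y, \duBois_Y^{p+1})$ is the one induced through \eqref{eq:Hodge} by cup product with the Chern class in $H^2(Y, \QQ(1))$.

\subsection{Toric varieties and the polytope} \label{sec:toric}
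Our reference for toric varieties is \cite{Ful}. Let $N$ and $M$ be dual lattices of rank $n$. Cones in $N_\RR$ are strongly convex, rational and polyhedral. We use complex coefficients, so $\tau^\perp$ denotes the annihilator of $\tau$ in $M_\CC$.

In the setting of Theorem \ref{theo:main}, let $v \in N$ be the primitive generator of $\rho$. Then
$$ P := \{ u \in \sigma\dual : \langle u, v \rangle = 1 \} $$
is a rational polytope of dimension $n-1$. By a face of $P$ we mean a nonempty face, possibly $P$ itself. The map $F \mapsto \tau_F := \sigma \cap F^\perp$ is an order-reversing bijection from the faces of $P$ to the proper faces of $\sigma$, and $\dim F + \dim \tau_F = n-1$. We put
$$ L_F := \mathrm{span}_\CC F = \tau_F^\perp, \qquad T_F := L_F \cap v^\perp . $$
For vertices $m_0, \ldots, m_q$, let $[m_0, \ldots, m_q]$ be the smallest face containing them. It corresponds to the cone $\tau_{m_0} \cap \cdots \cap \tau_{m_q}$.

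The fan of $\widetilde{X}$ consists of the cones $\tau_F$ and $\tau_F + \rho$, and $E$ is the prime divisor of the ray $\rho$. Hence $E$ has character lattice $M \cap v^\perp$, and its fan consists of the images $\overline{\tau}_F$ of the $\tau_F$ in $N_\RR / \RR v$. Its maximal cones are indexed by the vertices of $P$, and
\begin{equation} \label{eq:perp}
(\overline{\tau}_{m_0} \cap \cdots \cap \overline{\tau}_{m_q})^\perp = T_{[m_0, \ldots, m_q]} .
\end{equation}

\subsection{Ishida complex} \label{sec:Ishida}
If $\mu$ is a facet of a cone $\tau$, choose $n_{\mu,\tau} \in \tau \cap N$ generating $(N \cap \RR\tau)/(N \cap \RR\mu) \simeq \ZZ$. The complex $\Ish^l_\sigma$ has the term
$$ \bigoplus_{\dim \tau = i} \ext{l-i} \tau^\perp $$
in degree $i$, where $\tau$ runs over the faces of $\sigma$. The components of its differential are the contractions with the vectors $n_{\mu,\tau}$. For a toric variety $Y$, the complex $\Ish_Y^l$ is defined in the same way from the cones of its fan, with the summand of $\tau$ tensored by the structure sheaf of the corresponding orbit closure.

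Ishida \cite{Ish} proved that $\Ish_Y^l \simeq \mathbf{R}\mathcal{H}om(\duBois_Y^{d-l}, \omega_Y)$, where $d = \dim Y$. Since $E$ is projective and Cohen--Macaulay, Serre duality gives
\begin{equation} \label{eq:duality}
\HH^{i}(E, \Ish_E^{l}) \simeq H^{n-1-i}(E, \duBois_E^{n-1-l})\dual .
\end{equation}
This is the duality referred to in Theorem \ref{theo:main}.

\subsection{Two linear algebra lemmas}
A \textit{coefficient system} $A$ is a covariant functor $F \mapsto A_F$ from the faces of $P$, ordered by inclusion, to vector spaces. The systems $\ext{p} L$ and $\ext{p} T$, whose maps are inclusions, are examples. Orient the faces, with every vertex oriented positively, and let $[F:G] = \pm 1$ be the incidence number of a facet $G$ of $F$. The \textit{cellular} and \textit{\v{C}ech} complexes of $A$ have terms
$$ C^q(A) := \bigoplus_{\dim F = q} A_F, \qquad \check{C}^q(A) := \bigoplus_{(m_0, \ldots, m_q)} A_{[m_0, \ldots, m_q]}, $$
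where the second sum is over all tuples of vertices. Their differentials are, respectively,
$$ (\delta \alpha)_F = \sum_G [F:G]\, \alpha_G, \qquad (\delta\alpha)_{m_0 \ldots m_{q+1}} = \sum_j (-1)^j \alpha_{m_0 \ldots \widehat{m_j} \ldots m_{q+1}} . $$
The usual acyclic models argument compares them.

\begin{lemm} \label{lemm:compare}
The complexes $C^\bullet(A)$ and $\check{C}^\bullet(A)$ have naturally isomorphic cohomology.
\end{lemm}

\begin{proof}
For a face $G$, let $\CC^G$ be the subsystem of the constant system $\CC$ that is nonzero exactly on the faces containing $G$. Then $\Hom(\CC^G, A) = A_G$, so $\CC^G$ is projective. Assign to each face $F$ either its cellular chain complex, or the ordered chain complex of the abstract simplex on its vertices. This gives two complexes of coefficient systems, with terms
$$ \bigoplus_{\dim G = q} \CC^G \qquad \text{and} \qquad \bigoplus_{(m_0, \ldots, m_q)} \CC^{[m_0, \ldots, m_q]} . $$
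Polytopes and simplices are contractible, so both are projective resolutions of $\CC$. Applying $\Hom(-, A)$ gives $C^\bullet(A)$ and $\check{C}^\bullet(A)$, which therefore both compute $\Ext^\bullet(\CC, A)$.
\end{proof}

We denote the common cohomology by $H^q(P, A)$.

\begin{lemm} \label{lemm:Ishida}
For $l < n$, we have $H^i(\Ish^l_\sigma) \simeq H^{n-1-i}(P, \ext{n-l} L)\dual$.
\end{lemm}

\begin{proof}
Since $l < n$, the cone $\sigma$ itself does not contribute to $\Ish_\sigma^l$. So the term of degree $i$ is the sum of the spaces $\ext{l-i} L_F$ over the faces $F$ of dimension $q = n-1-i$.

Take a positively oriented basis $t_1, \ldots, t_q$ of the tangent space of $F$ and a point $u \in F$. Let $e_F$ be the generator of $\ext{n-i}(L_F \cap M) \simeq \ZZ$ that is a positive multiple of $t_1 \wedge \cdots \wedge t_q \wedge u$. The formula $\alpha \wedge \beta = (\alpha, \beta)_F \, e_F$ defines a perfect pairing of $\ext{l-i} L_F$ with $\ext{n-l} L_F$; for $i > l$ both spaces are zero.

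Let $G$ be a facet of $F$, and put $w = n_{\tau_F, \tau_G}$. Then $w$ maps $L_F \cap M$ onto $\ZZ$ with kernel $L_G \cap M$, so $\iota_w e_F = \pm e_G$. To find the sign, take $u \in G$ and $t_2, \ldots, t_q$ tangent to $G$. As $w$ vanishes on $G$ and is negative on outward vectors, we get $\iota_w e_F = -[F:G]\, e_G$. For $\beta \in \ext{n-l} L_G$ we have $\iota_w \beta = 0$, hence $\iota_w \alpha \wedge \beta = \iota_w(\alpha \wedge \beta)$. This says that
$$ (\iota_w \alpha, \beta)_G = -[F:G]\, (\alpha, \beta)_F . $$
Thus the differential of $\Ish_\sigma^l$ is the negative of the transpose of that of $C^\bullet(\ext{n-l} L)$.
\end{proof}

\section{The Lefschetz morphism and the long exact sequence} \label{sec:Lefschetz}

\subsection{The Chern class on invariant forms}
Let $Y$ be a proper toric variety, with maximal cones $\tau_a$ and affine charts $U_a$. Let $D$ be a $\QQ$-Cartier class. Suppose that for some $k > 0$ the line bundle $\cO_Y(kD)$ has generators $s_a$ on $U_a$ with $s_b / s_a = \chi^{k c_{ab}}$, where the $c_{ab}$ are rational characters. The following is standard, and we include the proof for completeness.

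\begin{prop} \label{prop:Chern}
The groups $H^q(Y, \duBois_Y^p)$ are computed by the \v{C}ech complex with terms
$$ \bigoplus_{(a_0, \ldots, a_q)} \ext{p} (\tau_{a_0} \cap \cdots \cap \tau_{a_q})^\perp . $$
Up to a sign depending only on the degrees, $c_1(D)$ sends the class of a cocycle $\alpha$ to the class of $(c_{a_0 a_1} \wedge \alpha_{a_1 \ldots a_{q+1}})$.
\end{prop}

\begin{proof}
The map $u \mapsto d\log \chi^u$ identifies the exterior algebra of the complexified character lattice with the invariant forms on the torus. The chart of a ray is $\CC \times (\CC^\times)^{\dim Y - 1}$. An invariant form is regular there exactly when it does not involve $d\log$ of the first coordinate, that is, when its contraction with the ray vanishes. So the invariant sections of $\duBois_Y^p$ on the chart of a cone $\tau$ are $\ext{p} \tau^\perp$. The complex above is therefore the part of degree zero, for the grading by characters, of the \v{C}ech complex of $\duBois_Y^p$. The torus is connected, so it acts trivially on singular cohomology, and hence on $H^q(Y, \duBois_Y^p)$ by \eqref{eq:Hodge}. The other graded parts are thus acyclic.

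Since $\CC_Y \to \duBois_Y^\bullet$ respects products, cup product is computed by wedge product in the analytic \v{C}ech--de Rham complex. Put $g_{ab} = s_b/s_a$, and refine the cover so that the $g_{ab}$ have logarithms. By the exponential sequence, $c_1(kD)$ is represented by $\delta \log g$. This differs from $d \log g = (k c_{ab})$ by the total coboundary of $\log g$. Hence $c_1(D)$ is represented by $(c_{ab})$, which has \v{C}ech degree one and form degree one. Multiplying by this cocycle and passing to the graded pieces of the stupid filtration gives the formula.
\end{proof}

\subsection{The connecting map}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Choose $k > 0$ such that $km \in M$ for every vertex $m$ of $P$. Since $m$ vanishes on $\tau_m$ and $\langle m, v \rangle = 1$, the character $\chi^{km}$ has divisor $kE$ on the chart of $\widetilde{X}$ given by $\tau_m + \rho$. It therefore generates $\cO_{\widetilde{X}}(-kE)$ there. Restricting to $E$, we may apply Proposition \ref{prop:Chern} to $D = (-E)|_E$ with $c_{mm'} = m' - m$. By \eqref{eq:perp}, the complex in that proposition is $\check{C}^\bullet(\ext{p} T)$, so
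$$ H^q(E, \duBois_E^p) = H^q(P, \ext{p} T). $$

If $m$ is a vertex of $F$, then $L_F = T_F \oplus \CC m$. Hence \eqref{eq:Koszul} is exact, and $\alpha \mapsto m \wedge \alpha$ is a section of $\iota_v$ at $F$. A cocycle $\alpha \in \check{C}^q(\ext{p-1} T)$ thus lifts to the cochain $\beta \in \check{C}^q(\ext{p} L)$ given by $\beta_{m_0 \ldots m_q} = m_0 \wedge \alpha_{m_0 \ldots m_q}$. Using $\delta\alpha = 0$, we find
\begin{align*}
(\delta\beta)_{m_0 \ldots m_{q+1}} &= m_1 \wedge \alpha_{m_1 \ldots m_{q+1}} + m_0 \wedge \sum_{j \geq 1} (-1)^j \alpha_{m_0 \ldots \widehat{m_j} \ldots m_{q+1}} \\
&= (m_1 - m_0) \wedge \alpha_{m_1 \ldots m_{q+1}} .
\end{align*}
By Proposition \ref{prop:Chern}, the connecting map of \eqref{eq:Koszul} is $\pm c_1(D)$. The sign does not affect exactness, so we have a long exact sequence
\begin{multline*}
\cdots \to H^{q-1}(E, \duBois_E^{p-1}) \xrightarrow{c_1} H^q(E, \duBois_E^p) \to H^q(P, \ext{p} L) \\
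\to H^q(E, \duBois_E^{p-1}) \xrightarrow{c_1} H^{q+1}(E, \duBois_E^p) \to \cdots .
\end{multline*}
Put $p = n-l$ and $q = n-1-i$, and take dual vector spaces. By \eqref{eq:duality} and Lemma \ref{lemm:Ishida}, the five terms, read from right to left, become
$$ \HH^{i-1}(E, \Ish_E^{l-1}), \quad \HH^{i}(E, \Ish_E^{l}), \quad H^i(\Ish_\sigma^l), \quad \HH^{i}(E, \Ish_E^{l-1}), \quad \HH^{i+1}(E, \Ish_E^{l}). $$
This is the required sequence.
\end{proof}

\begin{rema} \label{rema:range}
For $l < 0$ or $l > n$, every term in Theorem \ref{theo:main} is zero. For $l = n$, no such exact sequence exists. Indeed, the proof of Lemma \ref{lemm:Ishida} identifies $\Ish_\sigma^n$ with the cellular chain complex of $P$, augmented by the summand of $\sigma$, so it is acyclic. Moreover $\Ish_E^n = 0$, whereas $\HH^{n-1}(E, \Ish_E^{n-1}) \simeq H^0(E, \cO_E)\dual \neq 0$. If the summand of $\sigma$ is removed from $\Ish_\sigma^n$, then the statement and our proof hold for $l = n$ as well.
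\end{rema}

\end{document}
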